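# Information in flight: The attainable second law for delayed feedback and its relation to backward transfer entropy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The entropy that a delayed controller can remove from a system and its bath is bounded by the transfer entropy minus the backward transfer entropy. This bound does not say how much a delay must cost. Here we derive a second law that does, and show that it is attained. For a system of many sites, each read by a noisy detector with feedback latency $L$, the largest entropy reduction per site and per step is $\max_p\min\{I(p),H(p)/L\}$. Here $H(p)$ is the entropy of a site and $I(p)$ is the information in one reading. We obtain the corresponding formula for any combination of fast and slow detectors, and the exact exponent of the probability of exceeding the limit. Delay costs nothing up to a critical latency, provided that the system is driven collectively. Beyond that latency, the bound by transfer entropy and backward transfer entropy can be too large by a factor proportional to the delay. We identify the missing term as information that the system loses while its record is still in flight.

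## Introduction

A feedback controller can draw heat from a single bath at a rate limited by the information it acquires [1,2]. For interacting time series, this information is measured by the transfer entropy (TE) [3,4]. Ito [5] introduced the backward transfer entropy (BTE) and showed that it can be subtracted from TE in the second law, even when the interaction is delayed.

Several other refinements are available. They use the information flow [6–8], the unavailable information [9,10], or quantum versions of TE and BTE [11]. Recent work compares such bounds under noisy feedback [12,13]. Each of them is evaluated on a given process, so none states what the best process can achieve with a given detector and delay. The effect of delay has been studied for Langevin systems [14,15] and for particular demons [16,17]. Optimal work has been found for a linear circuit [18], for engines analogous to gambling [19], and for agents acting on channels with memory [20]. To our knowledge, the optimum over all protocols for a general noisy detector with latency has not been determined.

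In this article, we determine this optimum for large systems. The reason for a new limit is simple. Entropy taken from the bath has to be stored in the system until the record of it reaches the controller. We turn this observation into a family of second laws, and construct protocols that attain the smallest member of the family.

We also find the exact gap in the inequality of Ref. [5], and the delays at which that inequality can be saturated at the full information rate of the detector. Finally, we obtain the optimal exponential bound on fluctuations above the limit.

## Results

**Setting.** The system $\mathcal X$ has $M$ sites, each with $d\ge2$ states. The case $M=1$ is an arbitrary finite system. Its state at time $k=0,\dots,N$ is $X_k$, and $X_{s:t}=(X_s,\dots,X_t)$. We write $H$ for entropy, $I$ for mutual information, $D$ for relative entropy, and $[u]_+=\max(u,0)$.

At each time $k\ge1$, every site is read independently by a detector $W(z|a)$ with finitely many outputs. The reading of the whole system is $Z_k$. A reading has components $z=(z^1,\dots,z^r)$, some of which may be blank. The component $Z_k^j$ has *latency* $j$, meaning that the first state it can affect is $X_{k+j}$. We write $z^{\le j}$ for the components of latency at most $j$.

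The control $U_k$ of the step $X_{k-1}\to X_k$ is any function of the components $Z_i^j$ with $i+j\le k$ and of a finite random seed $\omega$. The seed may be correlated with $X_0$. There is no limit on the memory of the controller. The path probability is

$$\mathbb P=\rho(\omega,x_0)\prod_{k=1}^N P_k(x_k|x_{k-1},u_k)\,W^{\otimes M}(z_k|x_k).\tag{1}$$

As in Ref. [5], the entropy taken from the bath is given by local detailed balance:

$$b=\sum_{k=1}^N\ln\frac{Q_k(x_{k-1}|x_k,u_k)}{P_k(x_k|x_{k-1},u_k)},\qquad -\Delta S_{\mathcal{XB}}=\langle b\rangle+H(X_0)-H(X_N).\tag{2}$$

Here $Q_k$ is the normalized backward transition probability, and $\Delta S_{\mathcal{XB}}$ is the entropy change of system and bath. We call $b$ the benefit. A *protocol* is a choice of $\rho$, the controls, $P_k$ and $Q_k$. Our upper bounds hold for every $Q_k$. The optimal rates can be reached for large $M$ even under the restriction $Q_k=P_k$, which is the convention for even variables and time-symmetric steps.

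**Transfer entropy and backward transfer entropy.** Let $[i]$ denote $i$ clipped to the interval from $0$ to $N$. The dynamics of Ref. [5], with delay $n$ in each direction, have the transition probability

$$P_k(x_k|x_{k-1},y_{[k-1-n]})\,P^{\mathcal Y}_k(y_k|y_{k-1},x_{[k-1-n]}).\tag{3}$$

We take finite state spaces and let $\mathcal Y$ see $\mathcal X$ through $W$. A perfect detector gives all dynamics of the form (3). The control is $U_k=Y_{[k-1-n]}$. A reading of $X_k$ enters $Y_{k+n+1}$ and first affects $X_{k+2n+2}$. Thus (3) is the case of (1) with the single latency

$$L=2n+2,$$

where $\omega$ contains $Y_0$, the readings of $X_0$ and the randomness of $\mathcal Y$. Conversely, any protocol with this latency takes the form (3) if $\mathcal Y$ stores $\omega$ and its readings.

The sums of TE and BTE are

$$I^n=I(X_0;Y_0)+\sum_{k=1}^N I(X_{[k-1-n]};Y_k|Y_{0:k-1}),$$

$$I^{n\dagger}=I(X_N;Y_N)+\sum_{k=1}^N I(X_{[k+n]};Y_{k-1}|Y_{k:N}).$$

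The main result of Ref. [5] is $-\Delta S_{\mathcal{XB}}\le I^n-I^{n\dagger}$. We sharpen it to the identity (Supplementary note 1)

$$-\Delta S_{\mathcal{XB}}=I^n-I^{n\dagger}-G-\Sigma,\tag{4}$$

with two nonnegative terms

$$G=\sum_{k=1}^N I\big(X_{k-1};Y_{[k-1-n]+1:[k+n]}\,\big|\,X_k,U_k\big),\qquad \Sigma=\sum_{k=1}^N\Big\langle\ln\frac{\mathbb P(x_{k-1}|x_k,u_k)}{Q_k(x_{k-1}|x_k,u_k)}\Big\rangle .$$

The term $\Sigma$ vanishes when $Q_k$ is the Bayesian reverse of the step. The term $G$ is the information about the old state that the system has lost, but that remains in states of $\mathcal Y$ still in flight.

The combination $I^n-I^{n\dagger}-G$ equals $\sum_k[I(X_{k-1};U_k)-I(X_k;U_k)]$. This is the known information-flow bound [6–8,14], applied to the delayed control. It cannot be lowered for a given process if $Q_k$ is arbitrary. The remaining question is how large a delay allows it to be.

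**Second law with latency.** For a distribution $p$ of one site, let $I_j(p,W)$ be the mutual information between the site and $z^{\le j}$. We set $I_0=0$, and note that $I_j=I_r$ for $j\ge r$. Define

$$\Phi_\ell(p,W)=\frac1\ell\Big[H(p)+\sum_{j=1}^{\ell-1}I_j(p,W)\Big],\qquad \Phi(p,W)=\inf_{\ell\ge1}\Phi_\ell(p,W).\tag{5}$$

For $\ell\ge r$, $\Phi_\ell$ moves monotonically from $\Phi_r$ to $I_r$. Hence $\Phi=\min\{\Phi_1,\dots,\Phi_r,I_r\}$, which is continuous.

For every protocol and all $M,N,\ell\ge1$, we have (Supplementary note 2)

$$-\Delta S_{\mathcal{XB}}\le H(X_0)+\frac1\ell\sum_{k=1}^N\Big[H(X_k)+\sum_{j=1}^{\ell-1}I(X_k;Z_k^{\le j})\Big].\tag{6}$$

If $\bar p$ is the one-site distribution averaged over sites and over times $1,\dots,N$, we also have

$$-\Delta S_{\mathcal{XB}}\le H(X_0)+MN\,\Phi(\bar p,W).\tag{7}$$

The limit $\ell\to\infty$ is the usual bound by the acquired information. Each finite $\ell$ is an additional constraint. The entropy absorbed during $\ell$ steps must, at the end of them, either remain in the system or have been reported to the controller.

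The whole family can be written as one condition. A rate $B\ge0$ satisfies $B\le\Phi$ exactly when

$$\sum_{j=0}^\infty\,[B-I_j]_+\le H(p).\tag{8}$$

The left side is the area between the line $B$ and the curve of information against latency. It is the backlog that each site must store.

**Thermodynamic capacity.** Our main result is that this law is attained. Define

$$C_{\rm th}=\max_p\Phi(p,W).$$

For every detector and all $M\ge2$ and $N\ge1$, we have (Supplementary notes 2 and 3)

$$C_{\rm th}-O\Big(\sqrt{\frac{\ln M}{M}}+\frac1{\sqrt N}\Big)\le\sup_{\rm protocols}\frac{\langle b\rangle}{MN}\le C_{\rm th}+\frac{\ln d}{N}.\tag{9}$$

The implied constant depends only on $W$. The same limit holds for $-\Delta S_{\mathcal{XB}}$, which differs from $\langle b\rangle$ by at most $M\ln d$. Therefore no bound that depends only on the detector and its latencies can improve on $C_{\rm th}$ for large systems.

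For a single latency $L$, we have $I_j=0$ for $j<L$ and $I_j=I(p,W)$ for $j\geq L$. Then

$$C_{\rm th}=\max_p\min\Big\{I(p,W),\ \frac{H(p)}{L}\Big\}.\tag{10}$$

With $L=2n+2$, this is the optimal rate for the dynamics (3).

Detectors of different speeds cooperate. Suppose that one detector has latency $1$, reveals a site with probability $\theta$, and otherwise reports an erasure. Suppose that a second is perfect and has latency $L$. Alone they give $\theta\ln d$ and $(\ln d)/L$. Together they give $C_{\rm th}=[\theta+(1-\theta)/L]\ln d$, by Eq. (5).

**Fluctuations.** The limit also holds on individual trajectories, apart from exponentially rare ones. For a second detector $V$ with the same inputs and outputs, let $D(V\|W|p)=\sum_a p(a)D(V(\cdot|a)\|W(\cdot|a))$. Define

$$E(R)=\min_{p,V}\big\{D(V\|W|p)+[R-\Phi(p,V)]_+\big\}.$$

The minimum exists by compactness and lower semicontinuity in the joint law $pV$. It is positive exactly when $R>C_{\rm th}$. For every protocol and all $M$ and $N$,

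$$\mathbb P\big(b\ge MNR+M\ln d\big)\le e^{-MN\,E(R)}.\tag{11}$$

This exponent is exact (Supplementary note 4):

$$\lim_{M,N\to\infty}-\frac1{MN}\ln\sup_{\rm protocols}\mathbb P\big(b\ge MNR+M\ln d\big)=E(R).\tag{12}$$

The two terms in $E(R)$ describe two kinds of luck. The detector may behave like a better detector $V$, or the bath may supply the remaining benefit by a rare transition.

**The price of delay.** We now compare Eq. (10) with the bound of Ref. [5]. Let $C_{\rm Sh}=\max_pI(p,W)>0$ be the Shannon capacity of the detector.

First, the largest value of $I^n-I^{n\dagger}$ per site and per step is $C_{\rm Sh}$ for every fixed $n$, as $N\to\infty$. Indeed, each TE term with $k\ge n+2$ is at most $MC_{\rm Sh}$. For equality, redraw all sites independently from a capacity-achieving distribution at each step, and let $Y_k$ be the reading just received. Those TE terms then equal $MC_{\rm Sh}$, and all BTE terms vanish. The maximum of the earlier bound is therefore blind to the delay. It exceeds the true optimum by a factor of at least $(2n+2)C_{\rm Sh}/\ln d$.

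Second, a long delay forces a loss. Take $\ell=2n+2$ in (6) and choose $Q_k$ so that $\Sigma=0$ in (4). Every process of the form (3) then satisfies

$$I^{n\dagger}+G\ge I^n-H(X_0)-\frac1{2n+2}\sum_{k=1}^NH(X_k).\tag{13}$$

Third, a short delay forces no loss. By (10), $C_{\rm th}=C_{\rm Sh}$ exactly when

$$L\le H(p^*)/C_{\rm Sh}\tag{14}$$

for some capacity-achieving $p^*$. In that case (4) and (9) give protocols for which $I^{n\dagger}$, $G$ and $\Sigma$ are all $o(MN)$, while TE has its maximal rate. For example, a binary detector with error probability $1/4$ has $C_{\rm Sh}\approx0.189$ bit, so latencies up to $5$ cost nothing.

This last effect is collective. For the erasure detector with success probability $\theta>0$ and latency $L$, the optimal long-time rates per site are (Supplementary note 5)

$$\frac{\ln d}{L-1+1/\theta}\quad(M=1),\qquad\qquad\frac{\ln d}{\max\{L,1/\theta\}}\quad(M\to\infty).\tag{15}$$

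A single site waits first for a successful reading and then for its delivery. A large system overlaps the two waiting times. The gain is a factor $2-1/L$ when $L=1/\theta$. For a perfect detector the two rates coincide.

## Discussion

Equations (7) and (9) give a second law for delayed feedback that depends explicitly on the delay and is asymptotically attained. They also evaluate the supremum of the information-flow bound over all protocols, since that bound is an equality when $\Sigma=0$. Our law is not smaller than the information-flow bound for a fixed process. Its content is the limit that no process can pass, together with the protocols that reach it.

Equation (10) resembles the rule for window flow control, in which throughput is limited both by the link capacity and by the window size divided by the round-trip time [21]. Here the entropy of the working medium acts as the window. The proofs use known tools from information theory. These are random tree codes analyzed by the depth at which a wrong path diverges [22,23], and the change-of-measure method for strong converses [24]. The exponent $E(R)$ has the form found by Dueck and Körner for channel coding [25], with $\Phi$ in place of mutual information.

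The upper bounds hold under any further restriction on the control. Attainability uses the freedom, present in Ref. [5], to apply any transition probability in one step. Our protocols act jointly on all sites and use exponentially large codes, and the cost of running the controller is not counted. We have not determined the optimum for local interactions or bounded transition rates, or at finite $M$ for a general detector.

## Method

**Outline of the derivation of the upper bounds.** We condition on the entire past at the start of a window of $\ell$ steps. Within the window, a reading taken $j$ steps before the end can act only through its components of latency at most $j$. An entropy balance bounds the benefit by the information in these components and the entropy of the final state. We then average over the positions of the window. The calculation is done for an arbitrary path distribution, so it gives (6), (7) and (11) together.

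**Outline of the construction of the optimal protocol.** At each step the system expands into one of about $e^{MB}$ states. Each state is a random codeword assigned to the whole history of these choices. Among wrong histories that branched off $\ell$ steps ago, about $\exp[M(\ell B-\sum_{j<\ell}I_j)]$ fit the delivered readings. If this number is much less than $e^{MH(p)}$ for every $\ell$, none of them shares the present codeword. The step can then be reversed given the control, and it yields a benefit of about $MB$. The condition is $B<\Phi$.

## Supplementary Information

**Supplementary note 1 | Derivation of Eq. (4).**

The forward chain rule for (3), with the definition of $I^n$, gives

$$H(X_{0:N},Y_{0:N})=H(X_0)+\sum_kH(X_k|X_{k-1},U_k)+H(Y_{0:N})-I^n.\tag{S1}$$

For the backward chain rule, list $X_N$ first and then the $Y$'s in decreasing time order. Insert $X_{k-1}$ as soon as $X_k$ and $Y_{[k-1-n]}$ have both appeared. This gives

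$$H(X_{0:N},Y_{0:N})=H(X_N,Y_N)+\sum_kH(Y_{k-1}|Y_{k:N},X_{[k+n]:N})+\sum_kH(X_{k-1}|X_{k:N},Y_{[k-1-n]:N}).$$

The factors of the path probability that contain $X_{k+n+1:N}$ otherwise contain only $X_{k+n}$ and $Y_{k:N}$. So $X_{[k+n]:N}$ can be replaced by $X_{[k+n]}$ in the first sum.

The factors that contain $X_{k+1:N}$ or $Y_{k+n+1:N}$ otherwise contain only $X_k$ and $Y_{[k-1-n]:[k+n]}$. So the second sum is

$$\sum_kH(X_{k-1}|X_k,Y_{[k-1-n]:[k+n]})=\sum_kH(X_{k-1}|X_k,U_k)-G.$$

With the definition of $I^{n\dagger}$, we obtain

$$H(X_{0:N},Y_{0:N})=H(X_N)+\sum_kH(X_{k-1}|X_k,U_k)-G+H(Y_{0:N})-I^{n\dagger}.\tag{S2}$$

Equating (S1) and (S2) gives

$$I^n-I^{n\dagger}-G=H(X_0)-H(X_N)+\sum_k\big[H(X_k|X_{k-1},U_k)-H(X_{k-1}|X_k,U_k)\big].$$

By (2), the right side is $-\Delta S_{\mathcal{XB}}+\Sigma$, which proves (4). Each bracket equals $H(X_k|U_k)-H(X_{k-1}|U_k)$, which gives the information-flow form.

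The derivation in Ref. [5] shortens the history $Y_{k:N}$ to $Y_k$ in the BTE terms. This step can fail for $n\ge1$. For example, let $Y_{k-1},Y_k,Y_{k+1}$ be noisy readings of one bit that is redrawn before time $k+n$. The argument above avoids the step and confirms the inequality of Ref. [5].

**Supplementary note 2 | Derivation of (6), (7), (11) and the upper bound in (9).**

Let $\mu$ be any path distribution with $D(\mu\|\mathbb P)<\infty$. All entropies in this note refer to $\mu$. If $\langle b\rangle_\mu=-\infty$, the upper bounds on it below are trivial. Let $F_k=(\omega,X_{0:k},Z_{1:k})$, and define

$$D_k^X=\Big\langle\ln\frac{\mu(x_k|F_{k-1})}{P_k(x_k|x_{k-1},u_k)}\Big\rangle_\mu,\qquad D_k^Z=\Big\langle\ln\frac{\mu(z_k|F_{k-1},x_k)}{W^{\otimes M}(z_k|x_k)}\Big\rangle_\mu,$$

$$J_{k,j}=I(F_{k-1},X_k;Z_k^{\le j}).$$

These are nonnegative, $J_{k,0}=0$, and $J_{k,j}$ is nondecreasing in $j$. The chain rule gives $D(\mu\|\mathbb P)\ge\sum_k(D_k^X+D_k^Z)$.

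*One window.* Fix $0\le s<t\le N$. In this paragraph, sums run over $s<k\le t$. Put $\zeta_k=Z_k^{\le t-k}$ and $\zeta=\zeta_{s+1:t}$. Every control in the window is a function of $(F_s,\zeta)$. Gibbs' inequality and the chain rule give

$$\begin{aligned}
\sum_k\langle-\ln Q_k\rangle_\mu&\ge\sum_kH(X_{k-1}|X_k,U_k)\ge\sum_kH(X_{k-1}|X_{k:t},\zeta,F_s)\\
&=H(X_{s+1:t},\zeta|F_s)-H(X_t,\zeta|F_s).
\end{aligned}$$

Expand the first term forward in time, and enlarge each conditioning to the full past:

$$H(X_{s+1:t},\zeta|F_s)\ge\sum_k\big[H(X_k|F_{k-1})+H(\zeta_k|F_{k-1},X_k)\big].$$

We also have $H(X_t,\zeta|F_s)\le H(X_t)+\sum_kH(\zeta_k)$ and $\langle-\ln P_k\rangle_\mu=H(X_k|F_{k-1})+D_k^X$. Combining these relations,

$$\sum_k\Big\langle\ln\frac{Q_k}{P_k}\Big\rangle_\mu\le H(X_t)+\sum_k\big(J_{k,t-k}+D_k^X\big).\tag{S3}$$

*Average over windows.* Apply (S3) with $s=[\tau-\ell]$ and $t=[\tau]$, for $\tau=1,\dots,N+\ell-1$. Step $k$ lies in exactly $\ell$ of these windows, those with $\tau=k+j$ and $0\le j<\ell$. In each it contributes $J_{k,[\tau]-k}\le J_{k,j}$. Every time $1,\dots,N$ is an endpoint once, and $N$ is an endpoint $\ell-1$ more times. Summing and dividing by $\ell$,

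$$\langle b\rangle_\mu\le H(X_N)+\frac1\ell\sum_{k=1}^N\Big[H(X_k)+\sum_{j=1}^{\ell-1}J_{k,j}\Big]+\sum_{k=1}^ND_k^X.\tag{S4}$$

For $\mu=\mathbb P$, we have $D_k^X=0$ and $J_{k,j}=I(X_k;Z_k^{\le j})$. This proves (6).

*Reduction to one site.* Choose a time in $\{1,\dots,N\}$ and a site uniformly. Let $(\mathsf A,\mathsf Z)$ be the state and reading there, and write their law under $\mu$ as $p(a)V(z|a)$. Define

$$\delta_j=MN\,H(\mathsf Z^{\le j}|\mathsf A)-\sum_kH(Z_k^{\le j}|F_{k-1},X_k).$$

Subadditivity over sites, and the fact that conditioning reduces entropy, give

$$\delta_r-\delta_j=MN\,H(\mathsf Z|\mathsf Z^{\le j},\mathsf A)-\sum_kH(Z_k|Z_k^{\le j},F_{k-1},X_k)\ge0.$$

In particular, $\delta_r\ge\delta_0=0$. The same two facts give $\sum_kH(X_k)\le MNH(p)$ and $\sum_kH(Z_k^{\le j})\le MNH(\mathsf Z^{\le j})$. Hence

$$\sum_kJ_{k,j}\le MN\,I_j(p,V)+\delta_r.$$

Since $W^{\otimes M}$ is a product, $\sum_kD_k^Z=MN\,D(V\|W|p)+\delta_r$. Therefore

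$$\Delta:=D(\mu\|\mathbb P)-MN\,D(V\|W|p)\ge\sum_kD_k^X+\delta_r\ge0.\tag{S5}$$

Insert these bounds in (S4). The pair $(p,V)$ does not depend on $\ell$, so we may take the infimum over $\ell$:

$$\langle b\rangle_\mu\le H(X_N)+MN\,\Phi(p,V)+\Delta.\tag{S6}$$

For $\mu=\mathbb P$, we have $p=\bar p$, $V=W$ on the support of $p$, and $\Delta=0$. This proves (7) and the upper bound in (9).

Finally, suppose that the event in (11) has probability $\pi>0$, and let $\mu$ be $\mathbb P$ conditioned on it. Then $D(\mu\|\mathbb P)=-\ln\pi$. Equations (S5) and (S6), with $H(X_N)\le M\ln d$, give $\Delta\ge MN[R-\Phi(p,V)]_+$. Thus $-\ln\pi\ge MN\,E(R)$, which is (11).

**Supplementary note 3 | Derivation of the lower bound in (9).**

Fix $p$ with $\Phi=\Phi(p,W)>0$, and fix $0<\eta<\Phi/2$. Put $K=\lfloor e^{M(\Phi-2\eta)}\rfloor$. The protocol consists of runs, each made of one reset step and $T$ expansion steps. The reset sends every state to a fixed state $x_*$, with $Q=d^{-M}$. Its benefit is $-M\ln d$. We number the expansion steps of a run by $k=1,\dots,T$.

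*The code.* A node of depth $k$ is a sequence $m\in\{1,\dots,K\}^k$. The root has the codeword $x_*$. All other nodes, down to depth $T$, have independent codewords $c(m)$ drawn from $p^{\otimes M}$. The code is part of $\omega$, and each run has an independent code.

Let $W_j$ be the channel from a site to $z^{\le j}$, and let $q_j$ be its output distribution under $p$. Define

$$\iota_j(x;z)=\sum_{i=1}^M\ln\frac{W_j(z_i^{\le j}|x_i)}{q_j(z_i^{\le j})},$$

with value $-\infty$ if any numerator or denominator vanishes. A node $m$ of depth $k$ is *admissible* if

$$\iota_j\big(c(m_{1:k-j});Z_{k-j}\big)\ge M(I_j-\eta)\qquad\text{for }j=1,\dots,k-1.$$

This test uses only the components $Z_{k-j}^{\le j}$, which are available at step $k$. Let $\hat m_k(x)$ be the lexicographically first admissible node of depth $k$ with codeword $x$. If there is none, let it be the first node of that depth. Let $\hat m_0$ be the root.

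*The transitions.* Let $U_k$ contain all available data. From the state $x$, choose a child of $\hat m_{k-1}(x)$ uniformly and move to its codeword. This defines $P_k$. Set

$$Q_k(x|x',u)=\tfrac12\,\mathbf 1\big[x=c(\text{parent of }\hat m_k(x'))\big]+\tfrac12\,d^{-M}.$$

*The ideal process.* Let $m^*$ be a uniform node of depth $T$. Put $X_k^*=c(m^*_{1:k})$, and let $Z_k^*$ be a reading of $X_k^*$. The pairs of site values and readings are independent over sites and times, with law $pW$. Let $S$ be the following event, with admissibility judged from $Z^*$: for every $k$, the node $m^*_{1:k}$ is the only admissible node of depth $k$ with codeword $X_k^*$.

Couple the actual run to this process. Use $m_k^*$ to choose the child, and use $Z_k^*$ as the reading as long as the states agree. By induction, the two processes coincide on $S$.

Admissibility does not involve the last digit of a node. On $S$, the siblings of $m^*_{1:k}$ are therefore admissible, so their codewords differ from $X_k^*$. Thus $P_k=1/K$ and $Q_k\ge1/2$ along the path. The benefit of the run satisfies

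$$b_{\rm run}\ge T\ln(K/2)-M\ln d\qquad\text{on }S.\tag{S7}$$

On every path, $b_{\rm run}\ge-T\ln2-(T+1)M\ln d$.

*Probability of failure.* Consider the conditions

$$-\ln p^{\otimes M}(X_k^*)\ge M(H(p)-\eta),\qquad\iota_j(X_k^*;Z_k^*)\ge M(I_j-\eta),$$

for $k\le T$ and $j\le r$. Each concerns a sum of $M$ independent bounded variables. By Hoeffding's inequality [26], they all hold except with probability $T(r+1)e^{-\gamma M\eta^2}$, where $\gamma>0$ depends only on $p$ and $W$. When they hold, the true nodes are admissible.

Condition on a value of $(m^*,X^*,Z^*)$ that satisfies them. At most $K^\ell$ nodes of depth $k$ first leave the true path at depth $k-\ell+1$. The last $\ell$ codewords along any such node are still independent with law $p^{\otimes M}$.

The last of these codewords equals $X_k^*$ with probability at most $e^{-M(H(p)-\eta)}$. For $1\le j<\ell$, the codeword at depth $k-j$ passes its test with probability at most $e^{-M(I_j-\eta)}$. This follows from Markov's inequality, because $\sum_xp^{\otimes M}(x)e^{\iota_j(x;z)}\le1$. The probability that one of these nodes violates $S$ is therefore at most

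$$K^\ell e^{-M\ell(\Phi_\ell-\eta)}\le e^{-M\ell\eta}.$$

Summing over $\ell$ and $k$,

$$1-\mathbb P(S)\le\epsilon:=T\Big[(r+1)e^{-\gamma M\eta^2}+\frac1{e^{M\eta}-1}\Big].\tag{S8}$$

*The rate.* We have $M(\Phi-2\eta)-\ln2\le\ln K\le M\ln d$. Hence

$$\langle b_{\rm run}\rangle\ge T\big[M(\Phi-2\eta)-2\ln2\big]-M\ln d-2\epsilon TM\ln d.$$

Choose $p$ to maximize $\Phi$, and set $\eta=\sqrt{2\ln M/(\gamma M)}$ and $T=\min\{M,\lfloor\sqrt N\rfloor\}$. Then $\epsilon=O(1/M)$. Perform $\lfloor N/(T+1)\rfloor$ runs, and leave the system unchanged in the remaining steps. This gives (9). If $\Phi\le2\eta$, the protocol that does nothing already satisfies (9).

*The restriction $Q_k=P_k$.* Use $M-1$ sites for the protocol and the last site as a flag, initially $0$. At global step $k$, the new kernel acts as follows.

- If the flag is $k-1\bmod2$, apply $P_k$ to the other sites and flip the flag.
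- If the flag is $k\bmod2$, apply $Q_k$ to the other sites and flip the flag.
- If the flag has any other value, do nothing.

Along every path, the forward probability of this kernel is $P_k$ and the probability of the opposite transition is $Q_k$. The benefit is unchanged, and the loss of one site changes the rate by $O(1/M)$.

**Supplementary note 4 | Derivation of Eq. (12).**

Inequality (11) gives one direction. For the other, let $(p,V)$ attain $E(R)$, and first suppose that $\Phi(p,V)>0$. Use the protocol of Supplementary note 3 designed for $(p,V)$, although the true detector is $W$.

The event $S$ is determined by the code, $m^*$ and $Z^*$. The relative entropy between their laws under $V$ and under $W$ is $MT\,D(V\|W|p)$. Under $V$, the event has probability at least $1-\epsilon$. The data processing inequality [27], applied to the indicator of $S$, gives

$$-\ln\mathbb P_W(S)\le\frac{MT\,D(V\|W|p)+\ln2}{1-\epsilon}.$$

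Fix $\xi>0$ and put $\lambda=MN\big([R-\Phi(p,V)]_++\xi\big)$. Modify the first reset so that it leads to $x_*$ with probability $e^{-\lambda}$, and to another fixed state otherwise. Keep $Q=d^{-M}$. Reaching $x_*$ now gives the benefit $\lambda-M\ln d$.

Consider the event that $x_*$ is reached and $S$ holds in every run. The ideal processes of different runs are independent. As $M,N\to\infty$, this event has probability at least

$$\exp\{-MN[E(R)+\xi+o(1)]\}.$$

On it, (S7) gives $b\ge\lambda+MN[\Phi(p,V)-o(1)]$, which eventually exceeds $MNR+M\ln d$. If $\Phi(p,V)=0$, the modified reset followed by idle steps gives the same conclusions. Letting $\xi\to0$ proves (12).

**Supplementary note 5 | Derivation of Eq. (15).**

The erasure detector has $I(p,W)=\theta H(p)$, so the second rate follows from (10).

For $M=1$, put $O_k=(\omega,Z_{1:k})$, with $O_k=\omega$ for $k\le0$. Define $\alpha_{k,j}=I(X_{k+j};Z_k|O_{k-1})$, with $\alpha_{k,j}=0$ for $k\le0$. The control $U_k$ is a function of $O_{k-L}$. Gibbs' inequality gives

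$$\langle b\rangle\le\sum_{k=1}^N\big[H(X_k|O_{k-L})-H(X_{k-1}|O_{k-L})\big]\le\ln d+\sum_{k=1}^{N-L}\alpha_{k,L-1}.\tag{S9}$$

For $1\le j\le L-1$, the control $U_{k+j}$ is determined by $O_{k-1}$. Given $O_{k-1}$, the variables $Z_k$, $X_{k+j-1}$, $X_{k+j}$ thus form a Markov chain. Hence $\alpha_{k,0}\ge\alpha_{k,1}\ge\dots\ge\alpha_{k,L-1}$.

For the erasure detector, $\alpha_{k,0}=\theta H(X_k|O_{k-1})$. The chain rule then gives

$$\ln d\ge H(X_k|O_{k-L})=\frac{\alpha_{k,0}}{\theta}+\sum_{j=1}^{L-1}\alpha_{k-j,j}.$$

Summing over $k$ yields $(L-1+1/\theta)\sum_{k=1}^{N-L}\alpha_{k,L-1}\le N\ln d$. With (S9), this is the upper bound.

To attain it, keep the state fixed until an unerased reading of its current value becomes available. Then redraw the state uniformly, with $Q_k$ concentrated on the known old value. Each cycle gives the benefit $\ln d$. The cycle lengths are independent with mean $L-1+1/\theta$, so the elementary renewal theorem gives the stated rate.

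## References

1. T. Sagawa and M. Ueda, Phys. Rev. Lett. **104**, 090602 (2010).
2. F. J. Cao and M. Feito, Phys. Rev. E **79**, 041118 (2009).
3. T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).
4. S. Ito and T. Sagawa, Phys. Rev. Lett. **111**, 180603 (2013).
5. S. Ito, Sci. Rep. **6**, 36831 (2016); arXiv:1605.00301.
6. A. E. Allahverdyan, D. Janzing and G. Mahler, J. Stat. Mech. P09011 (2009).
7. J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).
8. D. Hartich, A. C. Barato and U. Seifert, J. Stat. Mech. P02016 (2014).
9. Y. Ashida, K. Funo, Y. Murashita and M. Ueda, Phys. Rev. E **90**, 052125 (2014).
10. P. P. Potts and P. Samuelsson, Phys. Rev. Lett. **121**, 210603 (2018).
11. K. Tojo, T. Sagawa and K. Funo, arXiv:2602.23110 (2026), and references therein.
12. N. Ruiz-Pino and A. Prados, arXiv:2509.15322 (2025).
13. N. Ruiz-Pino, L. Bellon and A. Prados, arXiv:2607.27299 (2026).
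14. M. L. Rosinberg, T. Munakata and G. Tarjus, Phys. Rev. E **91**, 042114 (2015).
15. M. Debiossac, D. Grass, J. J. Alonso, E. Lutz and N. Kiesel, Nat. Commun. **11**, 1360 (2020).
16. N. Rupprecht and D. C. Vural, Phys. Rev. Lett. **123**, 080603 (2019).
17. Kiran V and T. Joseph, arXiv:2405.05123 (2024).
18. H. Sandberg, J.-C. Delvenne, N. J. Newton and S. K. Mitter, Phys. Rev. E **90**, 042119 (2014).
19. D. A. Vinkler, H. H. Permuter and N. Merhav, J. Stat. Mech. 043403 (2016).
20. L. J. Fiderer, P. C. Barth, I. D. Smith and H. J. Briegel, arXiv:2504.06209 (2025).
21. J.-Y. Le Boudec and P. Thiran, *Network Calculus* (Springer, 2001).
22. G. D. Forney, Inf. Control **25**, 222 (1974).
23. A. Sahai and S. Mitter, IEEE Trans. Inf. Theory **52**, 3369 (2006).
24. H. Tyagi and S. Watanabe, IEEE Trans. Inf. Theory **66**, 689 (2020).
25. G. Dueck and J. Körner, IEEE Trans. Inf. Theory **25**, 82 (1979).
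26. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
27. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
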